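\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Free}{\mathbb F}
\newcommand{\Com}{\mathcal C\mathit{om}}
\newcommand{\Lie}{\mathcal L\mathit{ie}}
\newcommand{\sfF}{\mathsf F}
\newcommand{\oF}{\mathring{\mathsf F}}
\newcommand{\sfB}{\mathsf B}
\newcommand{\Freg}{\mathsf F^{\mathrm{reg}}}
\newcommand{\Greg}{G^{\mathrm{reg}}}
\newcommand{\pa}{\partial}
\newcommand{\pal}{\partial_{\mathrm{lin}}}
\newcommand{\pac}{\partial_{\mathrm{cell}}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator*{\colim}{colim}

\title[The $E_\infty$-extension of the associahedra from a sphere]
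{The $E_\infty$-extension of the associahedra\\ lifted from a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markl proved that the Fox-Neuwirth cells generate a cofibrant resolution of
the commutative operad over the integers, whose differential agrees, below the
dimensions of the `bad cells,' with the cellular differential of the
Fulton-MacPherson compactification. This note gives a short proof. The
compactification blows down to an infinite-dimensional sphere, and we obtain
the differential by lifting the cellular differential of that sphere. Koszul
duality, free Lie algebras and the cohomology of configuration spaces are not
needed. We also prove Markl's extension theorem for prescribed values on bad
cells, with no restriction on their dimension.
\end{abstract}

\maketitle

\noindent
{\bf Conventions.}
We work over $\ZZ$, with non-negatively graded chain complexes. Components of
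operads are indexed by nonempty finite sets, and $P(n):=P(\{1,\dots,n\})$. The
free operad functor is $\Free$, and $\Com(A)=\ZZ$ for all $A$. An operad is
\emph{cofibrant} if it has the left lifting property with respect to
componentwise surjective quasi-isomorphisms, which are the trivial fibrations
of~\cite[Example~3.3.3]{BM}.

A \emph{cellulation} of a locally compact Hausdorff space $X$ is a finite
partition into oriented open cells such that, for each cell $e$, the set
$\overline e\setminus e$ is covered by cells of smaller dimension. If $X_i$ is
the $i$-skeleton, the Borel-Moore group
$C_i(X):=H_i^{BM}(X_i\setminus X_{i-1})$ is free on the $i$-cells. The
connecting homomorphisms make $C(X)$ a complex with homology $H^{BM}_*(X)$.
Proper maps preserving skeleta induce chain maps, and
$C(X\times Y)=C(X)\ot C(Y)$. For a finite CW-complex this is the usual cellular
chain complex.

\vskip .5em
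\noindent
{\bf Motivation and earlier work.}
Getzler and Jones~\cite{GJ} proposed to use the Fox-Neuwirth cells of
configuration spaces as the generators of a dg-operad, with the differential
read off from the Fulton-MacPherson compactification. Tamarkin found a `bad'
cell whose boundary is not a union of cells, so the proposal fails as it stands;
see~\cite{Vo}. There have been several responses.

-- Batanin~\cite{Ba} related the closures of these cells to $n$-operads.
Salvatore~\cite{Sa} found an operadic cell decomposition in the planar case,
using different cells. Hoefel and Solomadin~\cite{HS} obtain cellular structure
maps by passing to non-$\Sigma$ homotopy operads.

-- Markl~\cite{Ma} kept the generators and showed that, for configurations in
$\RR^\infty$, the differential can be corrected. His proof identifies the
homology of the complex of generators with the dual of $\Lie$, up to sign and
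suspension. This uses the cohomology of configuration spaces and an integral
form of Ree's theorem on Lie elements. He then invokes the Koszul duality of
$\Com$ and $\Lie$ over $\ZZ$ and perturbs the differential by obstruction
theory.

The {\bf aim of this note} is to prove Markl's theorems directly, from the fact
that the infinite-dimensional sphere is acyclic. The cell decomposition of the
sphere that we use is due to Bj\"orner and Ziegler~\cite{BjZ}, see
also~\cite[Section~3]{BlZ}. Its relation to the iterated bar construction is a
version of observations in~\cite{Mi} and~\cite{GJ}. The closest predecessor of
our argument is the work of Fresse~\cite{Fr}. He treats the iterated bar
construction as a quasi-free right $\Com$-module and lifts its differential to a
module over a \emph{given} $E_\infty$-operad. Our complex $L$ is essentially the
stable form of his $\Com$-module. What is new here is that the operad itself is
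the unknown of the lifting problem. Constructing a free object generator by
generator, together with an acyclic module over it, is an idea that goes back to
Adams and Hilton~\cite{AH}.

\tableofcontents

\section{Introduction}

Let $A$ be a set with $n\geq2$ elements. A \emph{barcode} on $A$ is a list of
its elements in which each gap between neighbors is filled by one or more bars,
for instance $[1|2|||3|4]$. Its \emph{dimension} is the number of bars minus
one. Barcodes index the Fox-Neuwirth cells, and they form a basis of a graded
abelian group $G(A)$. The group $\Sigma_n$ permutes this basis freely. The
iterated bar construction equips $G$ with a differential $\pal$, recalled in
Definition~\ref{def:lin}.

Following~\cite{Ma}, the \emph{critical dimension} in arity $n$ is $\infty$ for
$n=2,3$ and $n$ for $n\geq4$. It is the lowest dimension of a bad
Fox-Neuwirth cell. We call barcodes of smaller dimension \emph{sub-critical} and
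write $\Greg\subset G$ for their span. Their cells generate a suboperad $\Freg$
of the Fulton-MacPherson operad $\sfF$ of $\RR^\infty$. Its cellular chain
operad is $(\Free(\Greg),\pac)$, see Subsection~\ref{sub:cell}. The main theorem
of~\cite{Ma} reads:

\begin{theoremA}
There are a differential $\pa$ on $\Free(G)$ and a morphism of dg-operads
$\rho:J=(\Free(G),\pa)\to\Com$ such that
\begin{itemize}
\item[(i)] $J$ is cofibrant and $\rho$ is a surjective quasi-isomorphism,
\item[(ii)] the linear part of $\pa$ is $\pal$, and
\item[(iii)] $\pa=\pac$ on $\Free(\Greg)$.
\end{itemize}
\end{theoremA}

The barcodes $[1|\cdots|n]$ are sub-critical, so $J$ contains the cellular
chains of the associahedra.

The proof, given in Subsection~\ref{sub:A}, runs as follows. Configurations in
which points may collide, but not all at one place, form modulo translations and
dilations an infinite-dimensional sphere. Let $L(n)$ be its cellular chain
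complex. There is a surjection $\pi:\Free(G)(n)\to L(n)$ that keeps the root
vertex of a tree and applies $\rho$ to everything above it. If $J$ resolves
$\Com$ in arities below $n$, then the kernel of $\pi$ is acyclic by the
K\"unneth theorem. Hence the differential of $L(n)$ lifts, and $J(n)$ has the
homology of $L(n)$, that is, of a point. Geometrically, $\pi$ is the blow-down of
$\sfF(n)$, so $\pac$ is already such a lift.

Markl's second theorem says that a formula found by hand for the differential of
bad cells of the critical dimension can always be extended. In
Section~\ref{sec:B} we prove it for cells of all dimensions.

\begin{theoremB}
Let $M\subset G$ be spanned by a set of barcodes that is closed under relabeling
and contains the sub-critical ones. Then each differential on $\Free(M)$
satisfying {\rm(ii)} and {\rm(iii)} extends to a differential on $\Free(G)$
satisfying {\rm(i)--(iii)}.
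\end{theoremB}

No result of~\cite{Ma} is used. Apart from elementary homology theory, we need
only the basic properties of $\sfF$ listed at the beginning of
Section~\ref{sec:blow}, and these serve only for~(iii). Like Markl's, our proof
does not give a closed formula for $\pa$. A {\bf glossary} follows the last
section.

\section{Barcodes, collisions and the complex $L$}
\label{sec:L}

For a non-unital commutative dg-algebra $R$, the bar construction
$\sfB(R)=\bigoplus_{k\geq1}(sR)^{\ot k}$ is again such an algebra, with the
shuffle product and the differential
\begin{equation}
\label{eq:bar}
\begin{aligned}
d(sc_1\ot\cdots\ot sc_k)=
&-\sum_{i=1}^{k}(-1)^{e_{i-1}}\,sc_1\ot\cdots\ot s(dc_i)\ot\cdots\ot sc_k\\
&-\sum_{i=1}^{k-1}(-1)^{e_i}\,sc_1\ot\cdots\ot s(c_ic_{i+1})\ot\cdots\ot sc_k.
\end{aligned}
\end{equation}
Here $s$ is the suspension and $e_i:=\sum_{j\leq i}(\deg c_j+1)$.

From now on $R$ is the algebra of polynomials without constant term in variables
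$x_a$, $a\in A$, and $V:=R/R^2$. For $\emptyset\neq U\subset A$, the subscript
$U$ on an iterated bar construction denotes the span of the tensors that contain
each $x_a$, $a\in U$, exactly once and no other variable.

\begin{definition}
\label{def:lin}
Write the basic tensors of $\sfB^h(V)_A$ as barcodes, replacing $x_a$ by $a$ and
a tensor sign of the $j$th bar construction by $j$ bars. This identifies
$G(A)$ with $\colim_h s^{-h-1}\sfB^h(V)_A$, the colimit being taken along
$c\mapsto sc$. The resulting differential on $G(A)$ is $\pal$.
\end{definition}

We now realize $\sfB^h(R)_A$ geometrically. Let $x\in(\RR^h)^A$, $h\geq0$. The
\emph{depth} $\delta_{ab}(x)$ is the least $\delta\geq 0$ such that $x_a$ and
$x_b$ agree in their first $h-\delta$ coordinates. Collect the labels of
coinciding points into \emph{blocks}, list the blocks in the lexicographic order
of their positions, and separate neighbors by as many bars as their depth. The
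result is the \emph{block barcode} of $x$, for instance $[13||2|45]$. It
determines all depths, since $\delta_{ab}$ is the largest number of bars in a
gap between $a$ and $b$. Across a gap with $\delta$ bars, the difference of the
positions ranges freely over
$\{0\}^{h-\delta}\times\RR_{>0}\times\RR^{\delta-1}$. So the points with a given
block barcode form an open cell, whose dimension is $h$ plus the number of bars.

Sorting the labels by the first coordinate, we write each cell of
$(\RR^{h+1})^A$ uniquely as
\begin{equation}
\label{eq:cell}
sc_1\ot\cdots\ot sc_k:=\{(t_1,y_1,\dots,t_k,y_k);\ t_1<\cdots<t_k,\ y_i\in c_i\}.
\end{equation}
Here $A=U_1\sqcup\cdots\sqcup U_k$, the number $t_i$ is the common first
coordinate of the points labeled by $U_i$, and $c_i$ is a cell of
$(\RR^h)^{U_i}$. We orient cells inductively by the order of coordinates
in~\eqref{eq:cell}, starting from the positive point $(\RR^0)^A$.

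For disjoint $U$ and $U'$, the product of a cell of $(\RR^h)^U$ and a cell of
$(\RR^h)^{U'}$ is a union of cells of $(\RR^h)^{U\sqcup U'}$. The closure
of~\eqref{eq:cell} is given by $t_1\leq\cdots\leq t_k$ and
$y_i\in\overline{c_i}$. It follows by induction on $h$ that we have a
cellulation of $(\RR^h)^A$. Let $C_h(A)$ be its chain complex. Subdivision of
products of cells gives chain maps $C_h(U)\ot C_h(U')\to C_h(U\sqcup U')$.

\begin{lemma}
\label{lem:bar}
One has $C_h(U)=\sfB^h(R)_U$, compatibly with differentials and products.
\end{lemma}

\begin{proof}
For $h=0$, identify the point $(\RR^0)^U$ with $\prod_{a\in U}x_a$. In the step
from $h$ to $h+1$, the notation~\eqref{eq:cell} identifies the bases. A face of
codimension one arises either from a face of some $c_i$ or from the vanishing of
some $t_{i+1}-t_i$. The coordinates $y_i$ are preceded by $e_{i-1}+1$ others.
The coordinate $t_{i+1}-t_i$, used in place of $t_{i+1}$, is preceded by $e_i$
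others, and the boundary of $(0,\infty)$ is $-\{0\}$. This gives the two sums
in~\eqref{eq:bar}. The top cells in a product of two cells~\eqref{eq:cell}
correspond to the interleavings of the two sequences of $t$'s. Their
orientations differ from the product orientation by the Koszul signs of
permuting the factors $(t_i,y_i)$. This is the shuffle product.
\end{proof}

For $n=|A|\geq2$ and $h\geq1$, remove from $(\RR^h)^A$ the diagonal, which is
the cell with one block, and divide by translations and positive dilations. The
quotient $S_h(A)$ is a sphere of dimension $h(n-1)-1$. It has a cell $\mu[T]$
for each block barcode $T$ with at least two blocks and at most $h$ bars in each
gap. The dimension of $\mu[T]$ is the number of bars minus one. The preimage of
$\mu[T]$ is $\RR^h\times\RR_{>0}\times\mu[T]$, and we orient $\mu[T]$
accordingly. Thus
\begin{equation}
\label{eq:sphere}
C(S_h(A))=s^{-h-1}\big(C_h(A)/\text{diagonal}\big).
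\end{equation}
The inclusion $\RR^h\subset\RR^{h+1}$, $y\mapsto(0,y)$, embeds $S_h(A)$ in
$S_{h+1}(A)$. It preserves block barcodes and orientations, and
in~\eqref{eq:sphere} it corresponds to $c\mapsto sc$.

\begin{definition}
Put $(L(A),d):=\colim_hC(S_h(A))$. Let $L'(A)\subset L(A)$ be spanned by the
block barcodes with fewer than $|A|$ blocks, so that $L(A)=G(A)\oplus L'(A)$ as
graded groups.
\end{definition}

\begin{proposition}
\label{prop:L}
\leavevmode
\begin{itemize}
\item[(a)] The map $\varepsilon:L(A)\to\ZZ$ that sends each $[A_1|A_2]$ to $1$
is a quasi-isomorphism.
\item[(b)] For a partition $A=A_1\sqcup\cdots\sqcup A_k$ with $k\geq2$, the
substitution $u\mapsto u(A_1,\dots,A_k)$ of the sets $A_i$ for the labels $i$ is
a chain map $L(k)\to L(A)$.
\item[(c)] The differential $d$ does not increase the number of blocks, and it
induces $\pal$ on $L(A)/L'(A)=G(A)$.
\end{itemize}
\end{proposition}

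\begin{proof}
The vertices $[A_1|A_2]$ are positively oriented, because
$(t_1,t_2)\mapsto(t_1,t_2-t_1)$ preserves orientation. So $\varepsilon$ is the
usual augmentation. The dimension of the sphere $S_h(A)$ tends to infinity with
$h$, which proves~(a). The map in~(b) is induced by the embedding
$S_h(k)\to S_h(A)$ that repeats the $i$th point for all labels in $A_i$.
Coinciding points still coincide in a limit, so $d$ does not increase the number
of blocks. Finally, the map $\sfB^h(R)_A\to\sfB^h(V)_A$ kills exactly the cells
having a block with more than one element. So (c) follows from
Lemma~\ref{lem:bar} and~\eqref{eq:sphere}.
\end{proof}

By (b) and (c), the $k$th quotient of the filtration of $L(n)$ by the number of
blocks is
\begin{equation}
\label{eq:gr}
\bigoplus_{\{A_1,\dots,A_k\}}(G(k),\pal),\qquad 2\leq k\leq n.
\end{equation}
The sum runs over the partitions of $\{1,\dots,n\}$ into $k$ blocks, each with a
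fixed numbering of its blocks.

\section{The blow-down of the compactification}
\label{sec:blow}

Let $\oF_h(A)\subset S_h(A)$ consist of the configurations of distinct points.
It is the union of the \emph{Fox-Neuwirth cells}, that is, of the $\mu[T]$ for
ordinary barcodes $T$. We use the following standard description of its
Fulton-MacPherson compactification $\sfF_h(A)$; see~\cite[Section~3.2]{GJ}
and~\cite[Section~4]{CS}.

\begin{itemize}
\item[(F1)] $\sfF_h$ is an operad of compact Hausdorff spaces which, as an
operad of sets, is free on $\oF_h$. A point $x\in\sfF_h(A)$ is thus a rooted
tree with leaves $A$, each of whose vertices $v$ has at least two inputs and
carries a configuration $x_v\in\oF_h(\mathrm{inputs}(v))$. The points with a
given tree form a subspace with the product topology.
\item[(F2)] For $U\subset A$, $|U|\geq2$, let $v$ be the first vertex common to
the paths from the leaves in $U$ to the root. Place each $a\in U$ at the point
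of $x_v$ indexed by the input through which its path enters $v$. The resulting
map $p_U:\sfF_h(A)\to S_h(U)$ is continuous.
\end{itemize}

We call $p_A$ the \emph{blow-down}, and put $\sfF:=\colim_h\sfF_h$.

\subsection{The cellular differential and the map $\pi$}
\label{sub:cell}

By (F1), $\sfF(A)$ is partitioned into the cells $\prod_v\mu[T_v]$, indexed by
trees with a barcode $T_v$ at each vertex. With the product orientations, these
cells form a basis of $\Free(G)(A)$. Let $\Freg$ be the union of the cells in
which every $T_v$ is sub-critical, and $\Freg_h:=\Freg\cap\sfF_h$. The next
proposition, which makes sense of condition~(iii), is a dimension count. Its
proof is given in Section~\ref{sec:count}.

\begin{proposition}
\label{prop:reg}
The space $\Freg_h(A)$ is compact, and its cells form a cellulation.
\end{proposition}

We denote by $\pac$ the differential of $\colim_hC(\Freg_h)=\Free(\Greg)$. It is
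a derivation, because the operad compositions map products of cells
homeomorphically onto cells. Being the boundary operator of the filtration by
skeleta, it is the differential defined in~\cite[Section~3]{Ma}.

Let $\rho:\Free(G)\to\Com$ be the map of graded operads that sends the barcodes
$[a|b]$ to $1$ and all other barcodes, which have positive degree, to $0$. For
$|A|\geq2$, cutting a tree above its root vertex writes it as $g(y_1,\dots,y_k)$.
Here $g\in G(k)$ and $y_i\in\Free(G)(A_i)$ for a partition
$A=A_1\sqcup\cdots\sqcup A_k$; if $|A_i|=1$, then $y_i$ is the operadic unit.

\begin{definition}
The map $\pi:\Free(G)(A)\to L(A)$ is given by
\[
\pi\big(g(y_1,\dots,y_k)\big):=\rho(y_1)\cdots\rho(y_k)\cdot g(A_1,\dots,A_k).
\]
\end{definition}

This map is equivariant and $\varepsilon\pi=\rho$. It is the identity on $G(A)$
and maps the decomposables $D(A):=\Free^{\geq2}(G)(A)$ onto $L'(A)$. So $\pi$ is
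surjective, and its kernel $N(A)$ lies in $D(A)$. Since $\rho$ is a map of
operads, for every $y\in\Free(G)(k)$ with $k\geq2$ we have
\begin{equation}
\label{eq:module}
\pi\big(y(y_1,\dots,y_k)\big)=\rho(y_1)\cdots\rho(y_k)\cdot\pi(y)(A_1,\dots,A_k).
\end{equation}
No signs occur, as both sides vanish unless all $y_i$ have degree zero.

\begin{lemma}
\label{lem:cell}
On $\Free(\Greg)$ one has $\pi\pac=d\pi$.
\end{lemma}

\begin{proof}
A cell $g(y_1,\dots,y_k)$ of $\Freg_h(A)$ is the product
$\mu[g]\times y_1\times\cdots\times y_k$. The blow-down projects it onto the
first factor, viewed as the cell $g(A_1,\dots,A_k)$ of $S_h(A)$. This projection
is an orientation-preserving homeomorphism if all $y_i$ are points, and lowers
the dimension otherwise. So $p_A$ preserves skeleta and induces the chain map
$\pi$.
\end{proof}

\subsection{Proof of Theorem~A}
\label{sub:A}

We construct $\pa$ by induction on the arity, subject to the equations
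\begin{equation}
\label{eq:two}
\pa\pa g=0,\qquad \pi\pa g=dg
\end{equation}
for all generators $g$. By Proposition~\ref{prop:L}(c), the second equation
implies that the linear part of $\pa g$ is $\pal g$.

\begin{lemma}
\label{lem:key}
Suppose that the derivation $\pa$ is defined and satisfies~\eqref{eq:two} on the
generators of arity less than $n$. Suppose also that $\rho$ is a
quasi-isomorphism of complexes in these arities. Then $\pi:D(n)\to L'(n)$ is a
quasi-isomorphism of complexes. In particular, its kernel $N(n)$ is acyclic.
\end{lemma}

\begin{proof}
Only generators of arity less than $n$ occur in $D(n)$, so $\pa$ is defined and
squares to zero on it. We have
\[
\pa\big(g(y_1,\dots,y_k)\big)=(\pa g)(y_1,\dots,y_k)
+\sum_i\pm\,g(y_1,\dots,\pa y_i,\dots,y_k).
\]
The map $\pi$ kills the sum, because $\rho\pa y_i=0$. By~\eqref{eq:module},
\eqref{eq:two} and Proposition~\ref{prop:L}(b), it sends the first term to
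$d\pi(g(y_1,\dots,y_k))$. So $\pi$ is a chain map.

Filter $D(n)$ by the arity $k$ of the root vertex, and $L'(n)$ by the number of
blocks. The decomposable terms of $\pa g$ have a root vertex of smaller arity
than $g$. Hence the map induced by $\pi$ on the $k$th quotients is the sum, over
the partitions in~\eqref{eq:gr}, of the maps
\[
1\ot\rho^{\ot k}:(G(k),\pal)\ot\Free(G)(A_1)\ot\cdots\ot\Free(G)(A_k)
\longrightarrow(G(k),\pal).
\]
All the complexes consist of free abelian groups, so these maps are
quasi-isomorphisms by the K\"unneth theorem. The filtrations are finite, and the
lemma follows.
\end{proof}

In arity one there are no generators and $\rho$ is the identity. Assume that the
hypotheses of Lemma~\ref{lem:key} hold for some $n\geq2$. We define $\pa$ on
$G(n)$ by induction on the degree. Let $g$ be a barcode of degree $i$. By the
lemma and the induction hypothesis, $\pa\pa=0$ and $\pi\pa=d\pi$ on
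$\Free(G)(n)$ in degrees less than $i$.

If $g$ is sub-critical, put $\pa g:=\pac g$. The generators occurring in this
element are sub-critical and have already been treated in the same way. So
\eqref{eq:two} follows from $\pac\pac=0$ and Lemma~\ref{lem:cell}.

Otherwise choose $y\in\Free(G)_{i-1}(n)$ with $\pi y=dg$. Then $\pa y$ is a
cycle and $\pi\pa y=ddg=0$. Since $N(n)$ is acyclic, $\pa y=\pa z$ for some
$z\in N_{i-1}(n)$. We put
\begin{equation}
\label{eq:step}
\pa g:=y-z,
\end{equation}
and \eqref{eq:two} holds. As $\Sigma_n$ acts freely on the barcodes, we may make
this choice for one barcode in each orbit and extend it equivariantly.

Now $\pi:\Free(G)(n)\to L(n)$ is a surjective chain map with the acyclic kernel
$N(n)$. By Proposition~\ref{prop:L}(a), $\rho=\varepsilon\pi$ is a
quasi-isomorphism in arity $n$. This completes the induction. Properties (ii)
and (iii) hold by construction.

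Cofibrancy follows by the usual argument. Let $q:P\to Q$ be a surjective
quasi-isomorphism and $f:J\to Q$ a morphism. The element $\pa g$ involves only
generators of smaller arity, or of the same arity and smaller degree. So we can
define a lift $\tilde f$ on orbit representatives $g$ by the same double
induction. Choose $y\in P$ with $qy=fg$. The cycle $\pa y-\tilde f\pa g$ lies in
the acyclic kernel of $q$, so it equals $\pa z$ with $qz=0$. Put
$\tilde fg:=y-z$. This proves Theorem~A. \qed

\subsection{An example}

To see step~\eqref{eq:step} at work, we apply it to $g=[1|2||3]$, ignoring the
fact that this barcode is sub-critical. We write compositions in $\Free(G)$ as
nested barcodes. In degree one,
\[
\pa[1||2]=[1|2]-[2|1],\qquad \pa[1|2|3]=[[1|2]|3]-[1|[2|3]].
\]
In the sphere, $g$ is a quadrilateral:
\[
dg=[12||3]-[1|2|3]+[1|3|2]-[3|1|2].
\]
Let $y$ be the same expression with $[[1|2]||3]$ in place of $[12||3]$. Then
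\[
\pa y=[1|[2|3]]-[1|[3|2]]+[[1|3]|2]-[[3|1]|2]=\pa z,
\]
where $z=[1|[2||3]]+[[1||3]|2]\in N(3)$. Up to the orientation of $g$, the six
terms of $y-z$ are Mac\,Lane's hexagon as it appears in~\cite{Ma}. The terms of
$z$ are the two edges collapsed by the blow-down.

\section{Prescribed values on bad cells}
\label{sec:B}

We obtain Theorem~B from Theorem~A by a change of generators. The vanishing
needed for this again comes from the sphere.

\begin{lemma}
\label{lem:van}
For $n\geq2$, one has $H_i(L'(n))=0$ if $i\geq n-2$, and $H_i(G(n),\pal)=0$ if
$i\geq n-1$.
\end{lemma}

\begin{proof}
We use induction on $n$. By~\eqref{eq:gr}, $L'(n)$ has a finite filtration whose
quotients are sums of complexes $G(k)$ with $2\leq k<n$. This gives the first
claim. The second follows from the exact sequence
$H_i(L(n))\to H_i(G(n))\to H_{i-1}(L'(n))$, whose outer terms vanish for
$i\geq n-1$.
\end{proof}

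\begin{proof}[Proof of Theorem~B]
Let $\pa'$ be the given differential on $\Free(M)$, and let $J=(\Free(G),\pa)$
be the operad constructed above. We define a morphism
$\alpha:(\Free(M),\pa')\to J$ of the form $\alpha(g)=g+w_g$, with $w_g$
decomposable, by induction on the arity and the degree. For sub-critical $g$ put
$w_g:=0$; this is compatible with the differentials by~(iii).

Any other barcode $g\in M(n)$ has degree at least $n$. The element
$\alpha\pa'g-\pa g$ is a cycle of degree at least $n-1$. It is decomposable,
because both its terms have the linear part $\pal g$. By Lemmas~\ref{lem:key}
and~\ref{lem:van}, it equals $\pa w_g$ for some $w_g\in D(n)$. Then
$\pa\alpha g=\alpha\pa'g$. As before, we choose $w_g$ for one barcode in each
orbit.

Extend $\alpha$ to $\Free(G)$ by fixing the barcodes outside $M$. The map
$\alpha-1$ raises the number of vertices, which is bounded in each arity, so
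$\alpha$ is an automorphism of the graded operad $\Free(G)$. It induces the
identity on the indecomposables, and $\rho\alpha=\rho$. Therefore
$\alpha^{-1}\pa\alpha$ extends $\pa'$ and satisfies (i)--(iii).
\end{proof}

\section{Closures of sub-critical cells}
\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
It suffices to prove the following claim: if $T$ is a sub-critical barcode on
$A$, then each point $x\in\overline{\mu[T]}\setminus\mu[T]$ of $\sfF_h(A)$ lies
in a cell of $\Freg_h$ of dimension less than $\dim T$. Indeed, the closure of a
cell $\prod_v\mu[T_v]$ is the image of the compact space
$\prod_v\overline{\mu[T_v]}$ under the operad composition. So the claim extends
to all cells of $\Freg_h(A)$, of which there are finitely many.

Let $n=|A|$, and let $x$ lie in the cell $\prod_v\mu[T_v]$ indexed by a tree
with $m$ vertices. If $m=1$, this cell meets the closure of $\mu[T]$ in
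$S_h(A)$. It therefore has smaller dimension than $T$ and is sub-critical. Assume
$m\geq2$, so that $n\geq3$. Let $A_v$ be the set of leaves above a vertex $v$.
The point $p_{A_v}(x)$ is the configuration $x_v$, with each input labeled by
the block of leaves above it. An upper bound on a depth is a closed condition,
so (F2) gives
\begin{equation}
\label{eq:depth}
\delta_{ab}\big(p_{A_v}(x)\big)\leq\delta_{ab}(T)\qquad\text{for all }a,b\in A_v.
\end{equation}

\emph{The case $n=3$.} The tree has two binary vertices, whose barcodes are
automatically sub-critical. Let $a,b$ be the leaves at the upper vertex and $c$
the third leaf. By~\eqref{eq:depth}, the two barcodes have together at most
\[
\delta_{ab}(T)+\min\{\delta_{ac}(T),\delta_{bc}(T)\}
\]
bars. If the gaps of $T$ have $r$ and $r'$ bars, then its three depths are $r$,
$r'$ and $\max\{r,r'\}$, so the displayed number equals $r+r'$. Thus the cell of
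$x$ has dimension at most $r+r'-2=\dim T-1$.

\emph{The case $n\geq4$.} Call a barcode \emph{thin} if each gap has one bar,
and \emph{split} if one gap has two bars and the others have one. On $k$ labels
these have dimensions $k-2$ and $k-1$, so both kinds are sub-critical. If the
vertices have arities $k_v$, then $\sum_v(k_v-2)=n-1-m$. Since $T$ has at most
$n$ bars in its $n-1$ gaps, it is thin or split.

If $T$ is thin, then so is every $T_v$ by~\eqref{eq:depth}. The cell of $x$ has
dimension $n-1-m<n-2=\dim T$.

If $T$ is split, its double gap divides $A$ into two parts $A'$ and $A''$.
Depths in $T$ are at most one within each part, and two between the parts.
By~\eqref{eq:depth}, the points of $p_{A_v}(x)$ agree in all but their last two
coordinates. Those labeled by $A'$ lie on one line parallel to the last axis,
and so do those labeled by $A''$. Hence every $T_v$ is thin or split. If the
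barcode at the root is split, its two lines are distinct. Each block at the root
is then contained in $A'$ or in $A''$, and~\eqref{eq:depth} makes all the other
barcodes thin. So in any case at most $m-1$ of the $T_v$ are split, and the cell
of $x$ has dimension at most $(n-1-m)+(m-1)=n-2<\dim T$.
\end{proof}

\section*{Glossary}

\noindent
\begin{tabular}{ll}
$G$, $\Greg$ & spans of all barcodes and of the sub-critical ones\\
$S_h(A)$ & sphere of configurations in $\RR^h$ with collisions allowed\\
$\mu[T]$ & cell of $S_h(A)$ with the block barcode $T$\\
$(L,d)$, $L'$ & chains of $\colim_hS_h$, and of the locus of collisions\\
$\sfF$, $\Freg$ & Fulton-MacPherson operad and its sub-critical part\\
$\pi$ & algebraic blow-down $\Free(G)\to L$\\
$D$, $N$ & decomposables of $\Free(G)$, and the kernel of $\pi$
\end{tabular}

\end{document}
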